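\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}\def\N{\mathbb{N}}\def\kk{\mathbb{K}}\def\FF{\mathbb{F}}
\def\ot{\otimes}\def\e{\epsilon}\def\la{\lambda}\def\La{\Lambda}\def\De{\Delta}
\def\Si{\Sigma}\def\lb{\langle}\def\rb{\rangle}\def\p{\partial}
\def\id{\mathrm{id}}\def\End{\mathrm{End}}\def\Aut{\mathrm{Aut}}\def\tr{\mathrm{tr}}
\def\dd{\boldsymbol{d}}\def\piv{\boldsymbol{g}}\def\PH{P_H^{\theta}}

\begin{document}

\title[A knot with no sharp Hopf algebraic genus bound]{A knot for which no graded Hopf algebra gives a sharp genus bound}
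\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\'opez Neumann and van der Veen attach a knot polynomial $\PH$ to every finite dimensional graded Hopf algebra $H$ with ribbon Drinfeld double. They prove that $\deg \PH(K)\leq 2g(K)d(H)$, where $g(K)$ is the Seifert genus and $d(H)$ is the top degree of $H$, and they ask whether the genus can be detected by varying $H$.

We construct one knot, of genus three, for which this inequality is strict for every $H$ with $d(H)>0$. We also construct a fibred knot and a non-fibred knot of the same genus whose extremal coefficients agree for every $H$. The proofs use no classification of Hopf algebras. They rest on a formula for the extremal coefficient, and on a way of adding bands to a Seifert surface which this coefficient ignores but which can turn a compressible surface into one of minimal genus.
\end{abstract}

\maketitle

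\section{Introduction}

\subsection{Background}
The Alexander polynomial bounds the Seifert genus from below, and the bound often fails to be sharp. Twisting repairs this. Friedl and Vidussi \cite{FV} proved that every knot group has a unitary representation whose twisted Alexander polynomial attains the genus bound. The representation, however, has to be found separately for each knot.

L\'opez Neumann and van der Veen \cite{LNV:genus} placed these bounds in a much larger family. Let $H$ be a finite dimensional $\N^m$-graded Hopf algebra whose Drinfeld double is ribbon, and let $d(H)$ be its top total degree. To a knot $K$ and a suitable homomorphism $\rho:\pi_1(S^3\setminus K)\to\Aut(H)$ they assign a Laurent polynomial in $t_1,\dots,t_m$, and they bound its degree by $2g(K)d(H)$. Here the degree is the difference between the largest and the smallest total degree of a monomial. For $\rho\equiv1$ the polynomial is an invariant $\PH(K)$ of the oriented knot alone, and
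\begin{equation}\label{eq:bound}
\deg\PH(K)\leq 2g(K)\,d(H).
\end{equation}

After recalling the theorem of Friedl and Vidussi, they ask whether the genus can be detected by keeping $\rho\equiv 1$ and varying $H$ \cite[Section 1.6]{LNV:genus}. There was reason to hope so. Finite dimensional graded Hopf algebras are not classified, and a single small one, of type $\mathfrak{sl}_3$, already gives the correct genus of the Conway and Kinoshita--Terasaka knots \cite{LNV:unrolled}.

\subsection{Main theorem}
We show that the analogue of the Friedl--Vidussi theorem is false: varying $H$ cannot replace varying $\rho$. Throughout, $H$ is as above and $d(H)>0$. (If $d(H)=0$, both sides of (\ref{eq:bound}) are zero.)

\begin{Theorem}\label{Thm:main}
There is a knot $K_0\subset S^3$ of genus three such that
$$\deg\PH(K_0)<2g(K_0)\,d(H)\qquad\text{for every }H.$$
\end{Theorem}

The knot is explicit. Its Seifert surface consists of a chain of three untwisted bands, with a Hopf band plumbed to each of them; see Subsection \ref{subs:knots}. The theorem covers in particular the Borel parts of small quantum groups of all ranks, whose polynomials are the higher rank ADO invariants \cite{LNV:unrolled}. It applies equally when $H$ is not pointed, or when its degree zero part is not semisimple.

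\begin{Corollary}\label{Cor:gap}
Let $K$ be the connected sum of any knot with $n$ copies of $K_0$. Then
$$\deg\PH(K)\leq 2g(K)\,d(H)-n\qquad\text{for every }H.$$
In particular, if $n\geq 2d_0k$, then $\deg\PH(K)/2d(H)\leq g(K)-k$ for every $H$ with $d(H)\leq d_0$.
\end{Corollary}

\subsection{The extremal coefficient}
The top component of $H$ has a single multidegree $\dd\in\N^m$. Write $t^{\dd}$ for the corresponding monomial, and define the \emph{extremal coefficient}
$$E_H(K)=\text{the coefficient of }t^{-g(K)\dd}\text{ in }\PH(K).$$
In Section \ref{sect:Hopf} we define a linear functional $\nu$ on the Drinfeld double $D(H)$. It computes this coefficient from a Seifert surface.

\begin{Theorem}\label{Thm:formula}
Let $K$ bound a Seifert surface of genus $g$, in the standard disk-and-band form of Subsection \ref{subs:SS}. Let $Z_T\in D(H)^{\ot 2g}$ be the universal invariant of the tangle $T$ formed by the cores of the bands. Then $t^{-g\dd}\PH(K)$ is a polynomial in $t_1^{-1},\dots,t_m^{-1}$ of total degree at most $2g\,d(H)$, and its homogeneous part of that degree is
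$$\nu^{\ot 2g}(Z_T)\,t^{-2g\dd}.$$
\end{Theorem}

So if $E_H(K)=0$, then (\ref{eq:bound}) is strict.

\subsection{Fibred knots}
The extreme coefficients of the ADO invariants obstruct fibredness \cite{LNV:fibred,LNV:Murasugi}. This obstruction remains incomplete when all Hopf algebras are allowed.

\begin{Theorem}\label{Thm:fibred}
There are knots $K_1$ and $K_1'$ of genus three such that $K_1'$ is fibred, $K_1$ is not fibred, and $E_H(K_1)=E_H(K_1')\neq0$ for every $H$.
\end{Theorem}

\subsection{Related results}
For small quantum groups, L\'opez Neumann and van der Veen recently expressed the top coefficient through an integral evaluated on $Z_T$ \cite[Theorem 3]{LNV:Murasugi}. Theorem \ref{Thm:formula} extends a formula of this kind to arbitrary $H$. The idea that the top degree part of the double acts by cutting the bands is theirs. They implement it with PBW bases, and we replace these by Hopf module arguments. The description of a knot invariant through the cores of the bands goes back to Habiro \cite{Habiro}. Our key step, Lemma \ref{lemma:erase}, is modelled on handle cancellation for the Hennings invariant \cite{Hennings}. In our setting the cancellation holds algebraically, although it changes the topology of the surface complement.

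Individual genus bounds were known not to be sharp. For example, the Links--Gould bound of Kohli and Tahar \cite{KT} is invariant under mutation, while the genus is not. That argument does not apply to invariants which distinguish mutants, such as the $\mathfrak{sl}_3$ invariant mentioned above.

Two questions are left open. First, the genus is an integer, so one may round up and ask whether $\sup_H\lceil\deg\PH(K)/2d(H)\rceil=g(K)$. By Corollary \ref{Cor:gap} this fails for every family of Hopf algebras with bounded top degree. We do not decide it when $d(H)$ is unbounded. Second, Garoufalidis and L\'opez Neumann \cite{GLN} ask about sharpness for Lie superalgebras with arbitrary typical colours, motivated by the computations in \cite{GL}. Our argument uses that $\PH$ is an evaluation at the counit, and it does not address their question.

\subsection{Plan of the paper}
Section \ref{sect:Hopf} introduces the functional $\nu$. Theorem \ref{Thm:formula} is proved in Section \ref{sect:extremal}. Section \ref{sect:bands} studies two operations on bands. In Section \ref{sect:proofs} we construct the knots and prove the remaining results.

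\section{Hopf algebra preliminaries}\label{sect:Hopf}

We keep the conventions of \cite{LNV:genus}, work over a field $\kk$, and use Sweedler's notation. For standard facts on integrals and Hopf modules see \cite{Radford}.

\subsection{The top component}
Put $d=d(H)>0$. Let $H_n$ be the part of $H$ of total degree $n$, and let $H_n^*\subset H^*$ be its dual. We write $|h|=n$ for $h\in H_n$ and $|p|=n$ for $p\in H^*_n$. The projection $\pi:H\to H_0$ is a map of Hopf algebras, so $H_d$ is a Hopf bimodule over $H_0$. Likewise $H_d^*$ is a Hopf bimodule over $H_0^*$.

We call $h\in H_d$ a \emph{generator} if $H_0h=hH_0=H_d$, and we define generators of $H_d^*$ in the same way. The antipode and its inverse take generators to generators.

\begin{lemma}\label{lemma:top}
The space $H_d$ has dimension $\dim H_0$ and lies in a single multidegree $\dd$, which is that of the cointegral of $H$. There are generators $\La\in H_d$ and $\la\in H_d^*$ such that
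\begin{equation}\label{eq:Lambda}
S^{-1}\big(h_{(1)}\,S\pi(h_{(2)})\big)=\la(h)\,\La\qquad(h\in H_d).
\end{equation}
Moreover, $\la(h)\neq0$ for every generator $h\in H_d$.
\end{lemma}

\begin{proof}
The right integrals form a graded line in $H^*$. A non-zero integral $\mu$ is therefore homogeneous, say of multidegree $\dd$. It does not vanish on the cointegral. The form $\mu(ab)$ is non-degenerate and pairs the components of multidegrees $I$ and $\dd-I$. This proves the first assertion.

By the fundamental theorem of Hopf modules, the right coinvariants of $H_d$ form a line, and any non-zero right coinvariant is a generator. The same holds for $H_d^*$. The map $h\mapsto h_{(1)}S\pi(h_{(2)})$ projects $H_d$ onto its right coinvariants. Write it as $h\mapsto\la(h)\La_0$ and put $\La=S^{-1}(\La_0)$. For $k\in H_0$ we have $\la(hk)=\la(h)\e(k)$. Thus $\la$ is a right coinvariant of $H_d^*$, and hence a generator. The same identity shows that if $\la(h)=0$, then $\la$ vanishes on $hH_0$. This gives the last assertion.
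\end{proof}

\subsection{Drinfeld doubles}
Let $\FF=\kk[t_1^{\pm1/2},\dots,t_m^{\pm1/2}]$, and let $\theta$ multiply the component of multidegree $I$ by $t^I$. The twisted double $D_\theta$ is the $\FF$-module $H^*\ot H\ot\FF$. It contains $H^*$ and $H$ as subalgebras, we write $ph$ for $p\ot h$, and
\begin{equation}\label{eq:product}
h\cdot_\theta p=\lb h_{(1)},p_{(3)}\rb\,\lb S^{-1}\theta^{-1}(h_{(3)}),p_{(1)}\rb\,p_{(2)}h_{(2)}.
\end{equation}
The same formula with $\theta$ replaced by the identity defines the ordinary double $D=D(H)$ over $\kk$.

Both algebras are graded by the \emph{weight}, which is $|h|-|p|$ on $ph$. Both contain the subalgebra $D^0=H_0^*H_0$. The functional $\e(ph)=p(1)\e(h)$ is the counit on $D$. On $D_\theta$ it is not multiplicative, and (\ref{eq:product}) gives
\begin{equation}\label{eq:eps}
\e(h\cdot_\theta p)=\lb p,\;S^{-1}(\theta^{-1}h_{(2)})\,h_{(1)}\rb.
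\end{equation}

Let $D^{<}\subset D$ be the span of the $ph$ with $|h|<d$. For $h\in H_d$ and $p\in H_d^*$, formula (\ref{eq:product}) writes $hp$ as an element of $H_d^*H_d$ plus terms $p'h'$ with $|p'|=|h'|<d$. Applying the antipode of $D$ gives the same statement with the factors in the opposite order. Hence
\begin{equation}\label{eq:swap}
H_d^*H_d+D^{<}=H_dH_d^*+D^{<}.
\end{equation}

The $R$-matrix of $D$ is $\sum_i h_i\ot h^i$, where $(h_i)$ is a homogeneous basis of $H$ and $(h^i)$ is the dual basis. The pivot $\piv$ is the product of a group-like of $H^*$ and a group-like of $H$. Group-likes have degree zero, so $\piv\in D^0$. The ribbon element is $v=u^{-1}\piv$, where
$$u=\sum_i(h^i\circ S^{-1})\,h_i,\qquad u^{-1}=\sum_ih^i\,S^2(h_i).$$

\subsection{Two modules}\label{subs:modules}
By (\ref{eq:product}), $B=H_0^*H\ot\FF$ is a subalgebra of $D_\theta$. By (\ref{eq:eps}), $\e$ is a character of $B$. Let
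$$V=D_\theta\ot_B\FF\cong(H^*\ot_{H_0^*}\kk)\ot\FF,\qquad w=1\ot1.$$
This module is graded by weight, with $V=V_0\oplus\dots\oplus V_{-d}$. We have $V_0=\FF w$, and $V_{-d}$ has rank one by Lemma \ref{lemma:top}. Let $w^*\in V^*$ be the coefficient of $w$. Then
\begin{equation}\label{eq:matrix}
\e(z)=\lb w^*,zw\rb\qquad(z\in D_\theta).
\end{equation}

We write matrices in a homogeneous basis of $H^*\ot_{H_0^*}\kk$. A matrix has \emph{order at most $n$} if its entries are polynomials in $t_1^{-1},\dots,t_m^{-1}$ of total degree at most $n$. By (\ref{eq:product}), elements of $H^*$ act on $V$ by constant matrices, and a homogeneous $h\in H$ acts with order at most $|h|$.

The twisted doubles come with coproducts and antipodes \cite[Section 2.3]{LNV:genus}. For $x\in D$ write
$$x'\ot x''=(\id\ot S_{\theta^{-1}})\De_{\theta,\theta^{-1}}(x)\in D_\theta\ot D_\theta,$$
with summation understood. Explicitly, for $x=ph$,
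\begin{equation}\label{eq:primes}
x'\ot x''=p_{(2)}h_{(1)}\ \ot\ S(h_{(2)})\cdot_\theta(p_{(1)}\circ S^{-1}).
\end{equation}
The coproduct is multiplicative and the antipode is antimultiplicative. Therefore
$$A(x)\xi=x'\,\xi\,x''$$
defines an action $A$ of the ordinary double $D$ on $X=\End_\FF(V)$. This module is graded by weight, with components $X_j$ for $|j|\leq d$, and $X_d$ has rank one.

By (\ref{eq:primes}), $A(x)$ is constant for $x\in H^*$ and for $x\in D^0$, and $A(ph)$ has order at most $|h|$. Let $L(x)$ be the homogeneous part of $A(x)$ of order exactly $d$. Then
\begin{equation}\label{eq:L}
L(D^{<})=0,\qquad L(axb)=A(a)L(x)A(b)\quad\text{for }a,b\in H^*\cup D^0.
\end{equation}

\subsection{The functional $\nu$}
Define $\nu:D\to\kk$ by
$$\nu(ph)=p(\La)\,\la(h).$$
It vanishes on $D^{<}$ and on elements of non-zero weight. In particular $\nu(1)=0$, because $d>0$. Let $\xi_0\in X_0$ be the projection $\lb w^*,\cdot\,\rb w$.

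\begin{lemma}\label{lemma:nu}
The following hold.
\begin{enumerate}
\item $\lb w^*,(L(x)\xi_0)w\rb=t^{-\dd}\nu(x)$ for all $x\in D$.
\item $\nu(axb)=\e(a)\nu(x)\e(b)$ for all $x\in D$ and $a,b\in D^0$.
\item $\nu(v)\neq0$ and $\nu(v^{-1})\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may take $x=ph$ with $h\in H_d$. By (\ref{eq:matrix}), (\ref{eq:primes}) and (\ref{eq:eps}),
$$\lb w^*,(A(x)\xi_0)w\rb=\e(x')\e(x'')=\e\big(S(h)\cdot_\theta(p\circ S^{-1})\big)
=\lb p\circ S^{-1},\ \theta^{-1}(h_{(1)})\,S(h_{(2)})\rb.$$
The part of order $d$ comes from the terms with $|h_{(1)}|=d$ and $|h_{(2)}|=0$. By (\ref{eq:Lambda}) it equals $t^{-\dd}\la(h)p(\La)$.

(2) The algebra $D^0$ acts on both $w$ and $w^*$ by $\e$. Hence $A(b)\xi_0=\e(b)\xi_0$, and $\lb w^*,(A(a)\xi)w\rb=\e(a)\lb w^*,\xi w\rb$ for every $\xi\in X$. Now use (1) and (\ref{eq:L}).

(3) By (2), $\nu(v^{-1})=\nu(u)=\la(S^{-1}\La)$ and $\nu(v)=\nu(u^{-1})=\la(S^2\La)$. These are non-zero by Lemma \ref{lemma:top}.
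\end{proof}

The element $\omega$ in the next lemma is in general not a cointegral of $D$, but $\nu$ treats it as one.

\begin{lemma}\label{lemma:omega}
Let $\omega\in D$ be the product, in either order, of a generator $h\in H_d$ and a generator $p\in H_d^*$. Then $\nu(\omega)\neq0$, and
$$\nu(x\omega)=\e(x)\,\nu(\omega)\qquad\text{for all }x\in D.$$
\end{lemma}

\begin{proof}
Suppose that $\nu(\omega)=0$. By Lemma \ref{lemma:nu}(2), $\nu$ then vanishes on $H_dH_d^*$ or on $H_d^*H_d$. In both cases (\ref{eq:swap}) shows that it vanishes on $H_d^*H_d$, which is false.

Let $\omega=hp$. It suffices to take $x=p'h'$ with $p'$ and $h'$ homogeneous. If $|h'|>0$, then $h'h=0$. If $|h'|=0$ and $|p'|>0$, then $x\omega$ has non-zero weight. In these two cases $\nu(x\omega)=0=\e(x)$. In the remaining case $x\in D^0$, and Lemma \ref{lemma:nu}(2) applies.

For $\omega=ph$ the argument is the same, using the elements $x=h'p'$, which also span $D$.
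\end{proof}

\section{The extremal coefficient}\label{sect:extremal}

\subsection{Seifert surfaces}\label{subs:SS}
By a \emph{bottom tangle} we mean a framed tangle without closed components whose endpoints, called \emph{feet}, all lie on the top line. Each component is oriented from its left foot to its right foot. Diagrams carry the blackboard framing. If we thicken a bottom tangle $T$ and attach a disk along the top, we get an oriented surface $\Si(T)$.

We say that $T=T_1\cup\dots\cup T_{2g}$ is in \emph{standard form} if its feet come in $g$ consecutive groups of four, where the $i$-th group belongs to $T_{2i-1},T_{2i},T_{2i-1},T_{2i}$ in this order. Then $\Si(T)$ is a Seifert surface of genus $g$ for a knot. Every connected Seifert surface of a knot is isotopic to one of this kind.

The polynomial $\PH(K)$ is $\e(Z^\theta(K))$, where $Z^\theta(K)\in D_\theta$ is the twisted universal invariant of the $0$-framed long knot. We use the following formula. It is the case $\rho\equiv1$ of \cite[Proposition 4.1]{LNV:genus}, with the twisted pivot $t^{-\dd/2}\piv$ written out.

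\begin{proposition}[\cite{LNV:genus}]\label{prop:SS}
Let $T$ be in standard form, let $K=\p\Si(T)$, and write $Z_T=\sum x_1\ot\dots\ot x_{2g}\in D^{\ot2g}$ for the ordinary universal invariant of $T$. Then, in $D_\theta$,
$$Z^\theta(K)=t^{g\dd}\sum\ \prod_{i=1}^g\ x_{2i-1}''\,\piv^{-1}\,x_{2i}'\,x_{2i-1}'\,x_{2i}''\,\piv^{-1}.$$
\end{proposition}

\subsection{The leading part of a band}

\begin{lemma}\label{lemma:rankone}
There is $G\in\End_\FF(V)$ with $Gw=w$ such that
$$L(x)\xi=t^{-\dd}\,\nu(x)\,\tr(G\xi)\,\id_V\qquad(x\in H_d^*H_d,\ \xi\in X).$$
\end{lemma}

\begin{proof}
Let $x=ph$ with $p\in H_d^*$ and $h\in H_d$. The operator $L(x)=A(p)L(h)$ kills $X_j$ for $j>0$, since $L(h)$ raises the weight by $d$. By (\ref{eq:swap}) and (\ref{eq:L}), $L(x)$ is also a sum of operators $L(h')A(p')$ with $p'\in H_d^*$, so it kills $X_j$ for $j<0$. Thus $L(x)$ is supported on $X_0$, where it factors as
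$$X_0\xrightarrow{\ L(h)\ }X_d\xrightarrow{\ A(p)\ }X_0.$$

The algebras $H_0$ and $H_0^*$ act by characters on the rank one module $X_d$. Since $h\in H_0\La$ and $p\in\la H_0^*$, it follows that $L(x)$ is a scalar multiple of $L(\la\La)$. The latter is non-zero by Lemma \ref{lemma:nu}(1), because $\nu(\la\La)=\la(\La)^2\neq0$. Its image lies in $\FF\eta$, where $\eta=A(\la)\xi_d$ and $\xi_d$ is a constant matrix spanning $X_d$.

We claim that $\eta$ is a multiple of $\id_V$. For $q\in H^*$ we have $q\la\in\la H_0^*$. Hence $A(q)\eta=\psi(q)\eta$ for some character $\psi$ of $H^*$, and $\psi$ vanishes in positive degrees. By (\ref{eq:primes}), the following identity holds in $\End_\FF(V)$:
$$q\,\eta=q_{(3)}\,\eta\,(q_{(2)}\circ S^{-1})\,q_{(1)}=\big(A(q_{(2)})\eta\big)\,q_{(1)}=\eta\,\sigma(q).$$
Here $\sigma(q)=\psi(q_{(2)})q_{(1)}$ is an automorphism of $H^*$. As $\eta$ has weight zero, $\eta w=\gamma w$ for a scalar $\gamma$, and so
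$$\eta(\sigma(q)w)=\gamma\,qw.$$
The vectors $\sigma(q)w$ span $V$ and $\eta\neq0$, so $\gamma\neq0$. Taking $q\in H_0^*$ gives $\psi(q)=q(1)$. Therefore $\sigma=\id$ and $\eta=\gamma\,\id_V$, as claimed.

Together with Lemma \ref{lemma:nu}(1), this shows that $L(x)\xi=t^{-\dd}\nu(x)e(\xi)\id_V$ for a functional $e$ which is independent of $x$, is supported on $X_0$, and satisfies $e(\xi_0)=1$. Write $e(\xi)=\tr(G\xi)$. Then $G$ has weight zero and $Gw=w$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:formula}}
Expand $Z_T$ as a sum of tensors with $x_j=p_jk_j$, where $p_j\in H^*$ and $k_j\in H$ are homogeneous. The $R$-matrix and the pivot have weight zero, so we may assume that $\sum_j|p_j|=\sum_j|k_j|$ in each term.

Let the formula of Proposition \ref{prop:SS} act on $V$, and use (\ref{eq:matrix}). The tensor $x_j'\ot x_j''$ acts on $V\ot V$ with order at most $|k_j|$, and $\piv$ acts by a constant matrix. So $t^{-g\dd}\PH(K)$ has order at most $2gd$. A term contributes in order $2gd$ only if all $|k_j|=d$. In that case all $|p_j|=d$ as well. On the other terms $\nu^{\ot2g}$ vanishes.

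Now let $x\in H_d^*H_d$, and let $e_{ab}$ be the matrix units of $\End_\FF(V)$. We have $\sum_{a,b}e_{ab}Ye_{ba}=\tr(Y)\id_V$ for every matrix $Y$. Since an element of $\End(V)\ot\End(V)$ is determined by its two-sided action on $\End(V)$, Lemma \ref{lemma:rankone} says that the part of $x'\ot x''$ of order $d$ is
$$t^{-\dd}\,\nu(x)\sum_{a,b}e_{ab}G\ot e_{ba}.$$
The part of order $2d$ of the $i$-th factor in Proposition \ref{prop:SS} is therefore $t^{-2\dd}\nu(x_{2i-1})\nu(x_{2i})$ times
$$\sum_{a,b,r,s}e_{ba}\,\piv^{-1}\,e_{rs}G\,e_{ab}G\,e_{sr}\,\piv^{-1}
=\sum_{r,s}\tr(\piv^{-1}e_{rs}G)\,G\,e_{sr}\,\piv^{-1}=G^2\piv^{-2}.$$
This operator fixes $w$. Hence the part of order $2gd$ of $t^{-g\dd}\PH(K)$ is $\nu^{\ot2g}(Z_T)\,t^{-2g\dd}$. \qed

\section{Two operations on bands}\label{sect:bands}

For a bottom tangle $T$ with $n$ components, put
$$N(T)=\nu^{\ot n}(Z_T)\in\kk.$$
Recall how $Z_T$ is read from a diagram \cite{Habiro,LNV:genus}. A crossing contributes $\sum_ih_i\ot h^i$, up to powers of the antipode of $D$, with the factor $h_i$ on the overpass. Caps and cups contribute powers of $\piv$, and a curl contributes $v^{\pm1}$. Along each component these elements are multiplied from right to left. Applying $\e$ to one tensor factor gives the invariant of the tangle with that component deleted.

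The positions of the pivots will not matter. Moving $\piv$ past a factor changes that factor by an even power of the antipode, and a power of $\piv$ at either end of a word is ignored by $\nu$, by Lemma \ref{lemma:nu}(2).

In this section and the next, the two feet of each component $T_i$ of $T$ are adjacent, and the components are numbered from left to right. A \emph{clasp} between $T_i$ and $T_{i+1}$ consists of two crossings between the right leg of $T_i$ and the left leg of $T_{i+1}$, with $T_i$ on top at the lower crossing and $T_{i+1}$ on top at the upper one. Thus each of the two components passes first over and then under the other. All crossings in all clasps have the same sign. A \emph{curl} will always have this sign too, and we denote its contribution by $\vartheta\in\{v,v^{-1}\}$.

\subsection{Plumbing Hopf bands}
Let $T^+$ be obtained from $T$ by adding a small arc $U_i$ around the right foot of each $T_i$. The arc $U_i$ has one curl, passes once over $T_i$, and has no other crossings. Then $T^+$ is in standard form. The surface $\Si(T^+)$ has genus $n$ and is obtained from $\Si(T)$ by plumbing $n$ Hopf bands.

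\begin{lemma}\label{lemma:plumb}
We have $N(T^+)=\nu(\vartheta)^nN(T)$.
\end{lemma}

\begin{proof}
Up to pivots, the word on $U_i$ is $\vartheta\,S^a(h_j)$ for some integer $a$, and the matching factor $h^j$ lies on $T_i$. If $|h_j|>0$, this word has non-zero weight and $\nu$ kills it. So in all cases $\nu(\vartheta S^a(h_j))=\nu(\vartheta)\e(h_j)$, by Lemma \ref{lemma:nu}(2). Since $\sum_j\e(h_j)h^j=1$, applying $\nu$ to $U_i$ removes $U_i$ at the cost of a factor $\nu(\vartheta)$.
\end{proof}

\subsection{Erasing a band}
The next lemma holds however $T_2$ is knotted, and however it is linked with $T_3,\dots,T_n$.

\begin{lemma}\label{lemma:erase}
There is a non-zero scalar $\kappa$, depending only on $H$, with the following property. Suppose that the only crossings of $T_1$ form a clasp with $T_2$, and that these are the first two crossings met along $T_2$. Then
$$N(T)=\kappa\,N(T_3\cup\dots\cup T_n).$$
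\end{lemma}

\begin{proof}
The component $T_1$ passes first over and then under $T_2$. Up to pivots at the ends, its word is therefore $S^a(h^j)\,S^b(h_i)$ for fixed integers $a$ and $b$. On $T_2$ the clasp contributes a product of $S^{a'}(h_j)$ and $S^{b'}(h^i)$, and this product stands at the right end of the word.

Apply $\nu$ to the word on $T_1$. This gives the scalar $\lb S^a(h^j),\La\rb\,\la(S^b(h_i))$. Summing over $j$ turns $S^{a'}(h_j)$ into the image of $\La$ under a power of the antipode. Summing over $i$ turns $S^{b'}(h^i)$ into the image of $\la$ under a power of the antipode. So the clasp leaves on $T_2$ an element $\omega$ as in Lemma \ref{lemma:omega}, which does not depend on the rest of $T$.

Write $Z_{T_2\cup\dots\cup T_n}=\sum x\ot z$ with $x\in D$ and $z\in D^{\ot(n-2)}$. By Lemma \ref{lemma:omega},
$$(\nu\ot\nu\ot\id)(Z_T)=\sum\nu(x\omega)\,z=\nu(\omega)\sum\e(x)\,z=\nu(\omega)\,Z_{T_3\cup\dots\cup T_n}.$$
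Take $\kappa=\nu(\omega)$, which is non-zero by the same lemma.
\end{proof}

\section{Proofs of the main results}\label{sect:proofs}

\subsection{The knots}\label{subs:knots}
Start with three trivial arcs $T_1,T_2,T_3$ side by side. Make a clasp between $T_1$ and $T_2$, and a clasp between $T_2$ and $T_3$. For $k\in\{0,1\}$, put $k$ curls on $T_3$ between its left foot and its clasp. Call the resulting tangle $C_k$. Let $C_1'$ be $C_1$ with the clasp between $T_2$ and $T_3$ removed. Define
$$K_0=\p\Si(C_0^+),\qquad K_1=\p\Si(C_1^+),\qquad K_1'=\p\Si\big((C_1')^+\big).$$
Each of these three surfaces has genus three.

In all three tangles, deleting $T_1$ and $T_2$ leaves a trivial arc with $k$ curls. Lemmas \ref{lemma:plumb} and \ref{lemma:erase} therefore give
\begin{equation}\label{eq:values}
N(C_0^+)=\nu(\vartheta)^3\,\kappa\,\nu(1)=0,\qquad
N(C_1^+)=N\big((C_1')^+\big)=\nu(\vartheta)^4\,\kappa\neq0.
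\end{equation}
The last inequality uses Lemma \ref{lemma:nu}(3).

\subsection{Their genus and fibredness}
For a Seifert surface $\Si$, let $M$ be the exterior of $\Si$, sutured along $\p\Si$. Let $\Si^-\subset\p M$ be one of the two copies of $\Si$. We use two known results.

\begin{itemize}
\item[(a)] An irreducible balanced sutured manifold $M$, other than a ball or a solid torus, is taut if $H_1(M,\Si^-;\alpha)=0$ for some unitary representation $\alpha$ of $\pi_1(M)$ \cite[Theorem 1.1]{FK}. If the exterior of a Seifert surface $\Si$ is taut, then $\Si$ has minimal genus \cite{Gabai}.
\item[(b)] If $M$ is irreducible and $\pi_1(\Si^-)\to\pi_1(M)$ is an isomorphism, then $M\cong\Si^-\times[0,1]$ \cite[Chapter 10]{Hempel}. In this case $\p\Si$ is fibred with fibre $\Si$. Conversely, every minimal genus Seifert surface of a fibred knot is a fibre.
\end{itemize}

\begin{proposition}\label{prop:topology}
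The knots $K_0$, $K_1$ and $K_1'$ have genus three. The knot $K_1'$ is fibred, and $K_1$ is not.
\end{proposition}

\begin{proof}
Let $\Si=\Si(C_k^+)$. Its exterior $M$ is the exterior of the tangle $C_k^+$ in a ball. It is irreducible because $\Si$ is connected. Let $a,x,b$ be the Wirtinger generators at the left feet of $T_1,T_2,T_3$, and let $y_i$ be the generator at the left foot of $U_i$.

Curls do not change Wirtinger generators. At every other crossing, the overpass carries one of $a,x,b,y_1,y_2,y_3$, with a single exception: $T_3$ passes under the middle arc of $T_2$. The generator of that arc is a conjugate of $x$ by $a^{\pm1}$. So each Wirtinger relation expresses one new generator in terms of earlier ones, and $\pi_1(M)$ is free on $a,x,b,y_1,y_2,y_3$. Consequently $M$ is a handlebody of genus six.

Take $\Si^-$ to be the side of $\Si$ facing the viewer. Its fundamental group is free on six loops, one for each band. The image of such a loop in $\pi_1(M)$ is the word of overpasses met along the band. We orient the meridians so that the crossings of clasps and curls contribute positive powers. The middle arc of $T_2$ then carries $a^{-1}xa$, and the six words are
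\begin{equation}\label{eq:words}
\ell(T_1)=x\,y_1^{\pm1},\qquad \ell(T_2)=ab\,y_2^{\pm1},\qquad \ell(T_3)=b^ka^{-1}xa\,y_3^{\pm1},\qquad \ell(U_i)=y_i.
\end{equation}

Consider the abelianized Fox Jacobian of these words. The rows of $U_1,U_2,U_3$ and $T_1$ eliminate the columns of $y_1,y_2,y_3$ and $x$. Up to a signed monomial, the determinant is therefore the minor in the rows of $T_2,T_3$ and the columns of $a,b$:
$$\delta_k=\det\begin{pmatrix}1&a\\-b^ka^{-1}(1-x)&k\end{pmatrix}=k+b^k(1-x)\qquad(k=0,1).$$
Both $M$ and $\Si^-$ are homotopy equivalent to wedges of six circles. Hence, for a character $\alpha:\pi_1(M)\to U(1)$, the homology $H_*(M,\Si^-;\alpha)$ vanishes whenever $\alpha(\delta_k)\neq0$. Take $\alpha(x)=-1$ and send the other generators to $1$. Then $\alpha(\delta_k)=k+2\neq0$. By (a), $\Si$ has minimal genus, so $g(K_0)=g(K_1)=3$.

If $K_1$ were fibred, then $\Si(C_1^+)$ would be a fibre and the words (\ref{eq:words}) would form a basis of $\pi_1(M)$. The Jacobian would then be invertible over $\mathbb{Z}[H_1(M)]$, so its determinant would be a signed monomial. But $\delta_1=1+b-bx$. Hence $K_1$ is not fibred.

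For $C_1'$, the same computation gives a free group on the same generators, and the words
$$x\,y_1^{\pm1},\qquad a\,y_2^{\pm1},\qquad b\,y_3^{\pm1},\qquad y_1,\ y_2,\ y_3.$$
These form a basis. By (b), $K_1'$ is fibred with a fibre of genus three.
\end{proof}

\subsection{Proof of Theorems \ref{Thm:main} and \ref{Thm:fibred}}
By Theorem \ref{Thm:formula} and (\ref{eq:values}), $t^{-3\dd}\PH(K_0)$ is a polynomial in $t_1^{-1},\dots,t_m^{-1}$ of total degree at most $6d-1$. Since $g(K_0)=3$ by Proposition \ref{prop:topology}, we obtain
$$\deg\PH(K_0)\leq6d-1<2g(K_0)\,d(H).$$
This proves Theorem \ref{Thm:main}.

In the same way, Theorem \ref{Thm:formula}, Proposition \ref{prop:topology} and (\ref{eq:values}) give
$$E_H(K_1)=E_H(K_1')=\nu(\vartheta)^4\kappa\neq0.$$
As $K_1'$ is fibred and $K_1$ is not, this proves Theorem \ref{Thm:fibred}. \qed

\subsection{Proof of Corollary \ref{Cor:gap}}
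The longitude of a $0$-framed long knot is null-homologous, so $Z^\theta$ is multiplicative under connected sum \cite[Section 3.6]{LNV:genus}. The element $Z^\theta(K)$ has weight zero, and hence acts on $w$ by the scalar $\PH(K)$. Therefore $\PH$ is multiplicative.

The degree of a product of Laurent polynomials is the sum of the degrees, and the genus is additive under connected sum. Apply Theorem \ref{Thm:main} to each copy of $K_0$, and (\ref{eq:bound}) to the remaining summand. This gives the first inequality. The second follows on dividing by $2d(H)$. \qed

\begin{remark}
The determinant $\delta_0=1-x$ explains the example. Without $T_1$ and $T_2$, the band $T_3$ is unknotted and untwisted, and the surface is compressible. The band $T_2$ destroys the compressing disk, and the minimality of the new surface is certified by any character which is non-trivial on the meridian $x$ of $T_2$. In the extremal coefficient, however, $T_1$ forces $T_2$ to be evaluated at the counit. So for every $H$ this coefficient behaves as if the compressing disk were still there.
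\end{remark}

\begin{thebibliography}{99}

\bibitem{FK} S. Friedl and T. Kim, \emph{Taut sutured manifolds and twisted homology}, Math. Res. Lett. \textbf{20} (2013), 289--303.

\bibitem{FV} S. Friedl and S. Vidussi, \emph{The Thurston norm and twisted Alexander polynomials}, J. Reine Angew. Math. \textbf{707} (2015), 87--102.

\bibitem{Gabai} D. Gabai, \emph{Foliations and the topology of $3$-manifolds}, J. Differential Geom. \textbf{18} (1983), 445--503.

\bibitem{GL} S. Garoufalidis and S. Y. Li, \emph{Patterns of the $V_2$-polynomial of knots}, arXiv:2409.03557.

\bibitem{GLN} S. Garoufalidis and D. L\'opez Neumann, \emph{Genus bounds for knot polynomials of Lie superalgebras}, arXiv:2607.11735.

\bibitem{Habiro} K. Habiro, \emph{Bottom tangles and universal invariants}, Algebr. Geom. Topol. \textbf{6} (2006), 1113--1214.

\bibitem{Hempel} J. Hempel, \emph{$3$-Manifolds}, Annals of Mathematics Studies 86, Princeton University Press, 1976.

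\bibitem{Hennings} M. Hennings, \emph{Invariants of links and $3$-manifolds obtained from Hopf algebras}, J. London Math. Soc. (2) \textbf{54} (1996), 594--624.

\bibitem{KT} B.-M. Kohli and G. Tahar, \emph{A lower bound for the genus of a knot using the Links--Gould invariant}, arXiv:2310.15617.

\bibitem{LNV:genus} D. L\'opez Neumann and R. van der Veen, \emph{Genus bounds for twisted quantum invariants}, arXiv:2211.15010.

\bibitem{LNV:unrolled} D. L\'opez Neumann and R. van der Veen, \emph{Genus bounds from unrolled quantum groups at roots of unity}, arXiv:2312.02070.

\bibitem{LNV:fibred} D. L\'opez Neumann and R. van der Veen, \emph{Non-semisimple $\mathfrak{sl}_2$ quantum invariants of fibred links}, Adv. Math. \textbf{480} (2025), 110494.

\bibitem{LNV:Murasugi} D. L\'opez Neumann and R. van der Veen, \emph{Top coefficients of ADO invariants are Murasugi-sum multiplicative}, arXiv:2610.08638.

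\bibitem{Radford} D. E. Radford, \emph{Hopf algebras}, Series on Knots and Everything 49, World Scientific, 2012.

\end{thebibliography}

\end{document}
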